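# Hausdorff distances of polytopes: inapproximability in every norm, and matching below the √d barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** König proved that computing the ℓ_p Hausdorff distance of two polytopes exactly is NP-hard for finite integers p, if one of them is given by inequalities. He left p = ∞ open. We prove that in every ℓ_p norm, and in much more general norms, it is NP-hard and W[1]-hard even to approximate the distance within 2^{N^{1−ε}}, where N is the input length. For Euclidean matching under homotheties in ℝ^d, we improve the approximation ratio from O(√d) to O(√(d/log d)), which is optimal in the oracle model. We also show that no polynomial-time algorithm achieves ratio d^{1/4−ε} on explicit polytopes unless NP = RP.

## 1. Introduction

Fix a norm on ℝ^d with unit ball B. For convex bodies P and Q let

$$\delta(P,Q)=\min\{\rho\ge0: P\subseteq Q+\rho B,\ Q\subseteq P+\rho B\},\qquad \delta^*(P,Q)=\min_{\alpha\ge0,\ c\in\mathbb R^d}\delta(\alpha P+c,Q).$$

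A subscript p indicates the ℓ_p norm. Polytopes are rational and are given by inequalities (H) or as convex hulls (V). The dimension d is part of the input, and N is the input length in bits.

The *evaluation problem* asks for the number δ or δ\*. The *matching problem* asks for a transformation. A matching algorithm has *ratio* λ if it returns (α,c) with δ(αP+c,Q) ≤ λδ\*(P,Q).

### Previous results

**Evaluation.** König [13, Theorem 3.12] proved that exact evaluation of δ_p is NP-hard for H–H and V–H inputs when p ∈ ℕ. He also proved W[1]-hardness in the parameter d, except for V–H inputs with p = 1. He explicitly left both problems for p = ∞ open.

Most of these results come from norm maximization, the case Q = {0}. For p ∈ ℕ that problem has no polynomial-time constant-factor approximation unless P = NP (Brieden [2]), and evaluation inherits this bound. However, norm maximization is approximable within d^{1/p} in polynomial time, and within 1+ε in fixed-parameter time [12]. It therefore cannot give the bounds below.

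Later work gives linear-programming upper bounds on δ [14]. It also gives parameterized hardness for containment and norm maximization of zonotopes presented by generators [5, 7].

**Matching.** The best Euclidean ratios I know of are of order √d. König [13, Theorem 4.13] obtains 3√d+1 in polynomial time by the reference-point method of Aichholzer, Alt and Rote [1]. The guarantee of that method is governed by the Lipschitz constant of the reference point. Even for the best choice, the Steiner point, this constant has order √d. I know of no earlier inapproximability result for finding the homothety.

### New results

Call a family of norms, one for each d, *tame* if there is a constant C with 2^{−d^C}‖x‖_∞ ≤ ‖x‖ ≤ 2^{d^C}‖x‖_∞. All ℓ_p norms with 1 ≤ p ≤ ∞ are tame.

**Theorem 1 (evaluation).** Fix ε ∈ (0,1) and a tame family of norms. For full-dimensional H–H inputs, and also for full-dimensional V–H inputs, approximating either δ or δ\* within the factor 2^{N^{1−ε}} is

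- (a) NP-hard;
- (b) W[1]-hard in d, and impossible in time f(d)N^{o(d)} for any computable f under the Exponential Time Hypothesis (ETH).

Part (b), and part (a) for H–H inputs, hold even for 0-symmetric polytopes.

This settles the cases left open in [13]. For δ_p, the running-time bound is matched by vertex enumeration, which takes time N^{O(d)}.

For δ_p on H–H inputs the factor is also nearly optimal. Equality P = Q can be tested by linear programming, and by Cramer's rule a nonzero distance lies between 2^{−O(N)} and 2^{O(N)}. So the factor 2^{O(N)} is achievable.

In the next two theorems p ≥ 1 is a fixed rational number or ∞, and **κ = min{1/2, 1/p}**.

**Theorem 2 (matching algorithm).**

- (a) For 1 ≤ k ≤ d and any presentations, ℓ_p matching can be solved with ratio O((d/k)^κ) in deterministic time 2^{O(k)}N^{O(1)}. In particular, ratio O((d/log d)^κ) takes polynomial time. Ratio 3+ε takes time (2/ε)^{O(d)}N^{O(1)} for 0 < ε ≤ 1. For p = ∞, ratio 3 takes polynomial time.
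- (b) Let p = 2. Suppose an algorithm accesses convex bodies through T ≥ 2 linear-optimization or nearest-point queries and succeeds with probability at least 2/3. Then its ratio is Ω(√(d/log T)).

**Theorem 3 (hardness of matching).** Let p < ∞ and ε > 0. Unless NP = RP, no polynomial-time algorithm, even a randomized one, solves ℓ_p matching with ratio d^{κ/2−ε}. This holds even if P and Q are each given by 2d inequalities with the same constraint matrix.

Thus, unless NP = RP, ℓ_p matching has a polynomial-time constant-ratio algorithm exactly when p = ∞.

Theorem 3 does not follow from Theorem 1, because a matching algorithm need not know the value of its solution. In particular, although [13, Theorem 4.13] is worded as an approximation of δ\*, what it computes is a homothety. By Theorem 1 it cannot also supply the value unless P = NP.

## 2. Preliminaries

Write h_K(u) = max_{x∈K} u·x. Let ‖·‖_\* be the dual norm and p′ the exponent conjugate to p. We use the standard formula

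$$\delta(K,L)=\max_{\|u\|_*\le1}|h_K(u)-h_L(u)|.\tag{1}$$

A finite set U = −U in the dual unit ball is *γ-norming* if ‖x‖ ≤ γ max_{u∈U} u·x for all x. Such a set does not control (1) in general, but it does for two homothets of one body.

**Lemma 4.** Let K = αP+c and K′ = α′P+c′ with α, α′ ≥ 0, and let U be γ-norming. Then

$$\delta(K,K')=\max_{x\in P}\|(\alpha-\alpha')x+c-c'\|\le\gamma\max_{u\in U}|h_K(u)-h_{K'}(u)|.$$

*Proof.* Assume α ≥ α′ and put Z = (α−α′)P+c−c′. Then h_K−h_{K′} = h_Z. Since −h_Z(u) ≤ h_Z(−u), the functions |h_Z| and h_Z have the same maximum on any compact symmetric set. On the dual ball this maximum is max_{z∈Z}‖z‖. On U it is at least 1/γ times that. ∎

If ξ is a vector of 4-wise independent uniform signs, then E(ξ·v)² = ‖v‖₂² and E(ξ·v)⁴ ≤ 3‖v‖₂⁴. Hölder's inequality gives

$$\mathbb E|\xi\cdot v|\ge\|v\|_2/\sqrt3.\tag{2}$$

## 3. Proof of Theorem 1

We reduce from Clique. It is NP-hard, it is W[1]-hard in the clique size k, and under ETH it has no f(k)n^{o(k)} algorithm [4].

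We construct two H-polytopes whose coordinate projections coincide exactly when there is no clique. Shrinking the remaining coordinates then makes each polytope exponentially close to its projection. Step 1 adapts the encoding of vertices by points on a circle used in [12].

### Step 1: two convex functions

Let G be a graph on [n], and let 2 ≤ k ≤ n. Call a pair (v,w) *bad* if v = w or vw is not an edge. Put σ = n^{−4} and

$$\omega_v=\frac{(2v,\ v^2-1)}{v^2+1}\in\mathbb Q^2\qquad(v\in[n]).$$

These are nonnegative unit vectors, and for v ≠ w,

$$0\le\omega_v\cdot\omega_w=1-\frac{2(v-w)^2}{(v^2+1)(w^2+1)}\le1-\sigma.$$

Let ν(ζ) = max_v |ω_v·ζ| for ζ ∈ ℝ². For x = (x₁,…,x_k) ∈ (ℝ²)^k define g(x) = Σ_i ν(x_i) and

$$a(x)=(k-\sigma)\max\Big\{\max_i\nu(x_i),\ \max_{i\ne j,\ (v,w)\text{ bad}}\frac{|\omega_v\cdot x_i|+|\omega_w\cdot x_j|}{2-\sigma}\Big\}.$$

Suppose G has no k-clique. Given x, choose v_i attaining ν(x_i). Some pair (v_i,v_j) with i ≠ j is bad. With m = a(x)/(k−σ), the corresponding two terms of g(x) sum to at most (2−σ)m. Every other term is at most m. Hence **g ≤ a**.

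Suppose instead that v₁,…,v_k is a clique, and put x\* = (ω_{v₁},…,ω_{v_k}). Every bad pair differs from (v_i,v_j) when i ≠ j. Hence **a(x\*) = k−σ**.

On the cube I = [−1,1]^{2k} define

$$g'(x)=\min_{z\in I}\big(a(z)+g(x-z)\big).$$

This function is even, and 0 ≤ g′ ≤ min{g,a}. If there is no clique, then g′ = g, because a ≥ g and g is subadditive.

### Step 2: the projections

Let Ω be one of three domains in ℝ^{2k}: the cube I, the simplex {x ≥ 0 : ‖x‖₁ ≤ 1}, or the cross-polytope {‖x‖₁ ≤ 1}. Put M = 9k² and

$$P_0=\{(x,t):x\in\Omega,\ |t|\le M-g'(x)\},\qquad Q_0=\{(x,t):x\in\Omega,\ |t|\le M-g(x)\}.$$

If there is no clique, then P₀ = Q₀. We claim that if there is a clique, then

$$\delta_\infty^*(P_0,Q_0)\ge 1/(8n^6).\tag{3}$$

The linear form t + x\*·x is at most M on Q₀, because x\*·x ≤ g(x). The point x° = x\*/(2k) lies in Ω. At (x°, M−g′(x°)) ∈ P₀ the form is at least

$$M-\frac{k-\sigma}{2k}+\frac{k}{2k}=M+\frac{\sigma}{2k}.$$

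Its coefficient vector has ℓ₁ norm at most 1+√2·k ≤ 2k. So δ_∞(P₀,Q₀) ≥ σ/(4k²) ≥ 1/(4n⁶).

Both bodies contain Ω×{0} and (0,±M), and both lie in Ω×[−M,M]. Their support functions therefore agree on the signed coordinate vectors, which are 1-norming for ℓ_∞. For every homothet K of P₀, Lemma 4 and (1) now give δ_∞(K,P₀) ≤ δ_∞(K,Q₀). Hence δ_∞(P₀,Q₀) ≤ 2δ_∞(K,Q₀), which proves (3).

### Step 3: lifts with few inequalities

For x, z ∈ I and y ∈ J = [−5k,5k]^k let

$$F(x,z,y)=\max\Big\{(k+1)a(z)-\sum_i y_i,\ \ (k+1)\nu(x_i-z_i)+y_i\ \ (i\in[k])\Big\}.$$

This is a maximum of O(k²n²) linear forms. On this domain a(z) ≤ 2k and ν(x_i−z_i) ≤ 3, so F ≤ 8k² < M.

The k+1 displayed terms have average S = a(z)+g(x−z), which lies in [0,5k]. They all equal S when y_i = S−(k+1)ν(x_i−z_i), and this y lies in J. Therefore

$$\min_{y\in J}F(x,z,y)=a(z)+g(x-z).\tag{4}$$

Let d = 5k+1. Define P̂ ⊂ ℝ^d as the set of (x,t,z,y) ∈ Ω×ℝ×I×J satisfying

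$$t\le M-F(x,z,y),\qquad -t\le M-F(-x,-z,-y).$$

Define Q̂ in the same way, with the middle argument of F replaced by 0. Both polytopes are full-dimensional, and both are 0-symmetric if Ω is.

Since F < M, the second inequality is automatic when t ≥ 0, and the first is automatic when t ≤ 0. By (4) and the evenness of g and g′, the projections of P̂ and Q̂ to the coordinates (x,t) are P₀ and Q₀.

### Step 4: shrinking

Let η = 2^{−b}, with b chosen in Step 5. Obtain H-polytopes P and Q from P̂ and Q̂ by multiplying the coordinates z and y by η.

For V–H inputs, take Ω to be the simplex or the cross-polytope, keep P, and use instead

$$Q=\operatorname{conv}\big((Q_0\times\{0\})\cup\{\pm\eta e_j:2k+1<j\le d\}\big).$$

This polytope has a short V-presentation. To see this, let Ω₁ be the planar version of Ω, and let

$$Q_1=\{(\zeta,t):\zeta\in\Omega_1,\ |t|\le M-\nu(\zeta)\}\subset\mathbb R^3.$$

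The vertices of Q₁ are computable in polynomial time. Place a copy of Q₁ in the coordinates (x_i,t) for each i. These k copies lie in Q₀, and their convex hull is all of Q₀. Indeed, for x ∈ Ω choose weights λ_i ≥ ‖x_i‖₁ with sum 1. Then (x, ±(M−g(x))) is the combination, with these weights, of the points (x_i/λ_i, ±(M−ν(x_i/λ_i))) of the copies. Zero weights are omitted.

In all cases P and Q project onto P₀ and Q₀, and their other coordinates are at most 5kη in absolute value. Projection does not increase δ_∞, and it maps homothets to homothets. Thus

$$\text{clique}\ \Rightarrow\ \delta_\infty(P,Q)\ge\delta^*_\infty(P,Q)\ge\frac1{8n^6},$$

$$\text{no clique}\ \Rightarrow\ \delta^*_\infty(P,Q)\le\delta_\infty(P,Q)\le10k\,2^{-b}.$$

### Step 5: parameters

The input length is at most N₀b, for a bound N₀ ≥ n independent of b. Here N₀ = n^{O(1)} for the cube and the simplex, and N₀ = 4^k n^{O(1)} for the cross-polytope. In a tame norm the two cases differ by a factor of at least 2^{b−2d^C}/(80n⁷).

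Take b = N₀^j for a large constant j = j(ε,C). Then N^{1−ε} ≤ b^{(1+1/j)(1−ε)} = o(b), and d^C = o(b). For large n the gap exceeds the square of 2^{N^{1−ε}}, so an approximation within that factor decides Clique.

The cube gives (a) and (b) for symmetric H–H inputs. The simplex gives both parts for V–H inputs. The cross-polytope gives (b) for symmetric V–H inputs. In each case d = 5k+1, which yields the ETH bound. ∎

## 4. Proof of Theorem 2

### The algorithm

Let U be a rational γ-norming set. Compute h_P and h_Q on U, and solve the linear program

$$\min\ \tau\quad\text{subject to}\quad\alpha\ge0,\qquad|\alpha h_P(u)+c\cdot u-h_Q(u)|\le\tau\quad(u\in U).$$

Let K be the resulting homothet, let K\* be an optimal homothet, and put ρ = δ\*(P,Q). By (1), K\* is feasible with value ρ, so τ ≤ ρ. Hence |h_K−h_{K\*}| ≤ 2ρ on U. Lemma 4 gives δ(K,K\*) ≤ 2γρ, and therefore

$$\delta(K,Q)\le(1+2\gamma)\,\delta^*(P,Q).\tag{5}$$

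The formulation in [13] has Q full-dimensional and requires α > 0. This costs nothing. Suppose the program returns α = 0, and let w_Q(u) = h_Q(u)+h_Q(−u). The constraint at −u gives c·u−h_Q(u) ≤ τ−w_Q(u). So for x₀ ∈ P and small α > 0, the homothet α(P−x₀)+c is feasible with the same τ.

### Norming sets

For p = ∞, the signed coordinate vectors give γ = 1 and ratio 3.

For finite p, a standard grid net of the dual ball is a rational (1+ε)-norming set for ℓ_p^k. Its size and construction time are (2/ε)^{O(k)}. Taking k = d in (5) and rescaling ε gives ratio 3+ε.

Now let U_k be such a 2-norming set, and put m = ⌈d/k⌉.

*Case p ≥ 2.* Split the coordinates into m blocks of size at most k, and take the union of 2-norming sets for the blocks. Some block of x has norm at least m^{−1/p}‖x‖_p, so γ ≤ 2m^{1/p}. This block construction comes from diameter approximation [3].

*Case p < 2.* Pad with zeros and split x into k blocks x₁,…,x_k of size m. Let Ξ ⊂ {±1}^m be an explicit 4-wise independent sample space of size O(m²). Choose a rational θ between ½m^{−1/p′} and m^{−1/p′}. The set

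$$U=\{\theta(a_1\xi,\dots,a_k\xi):a\in U_k,\ \xi\in\Xi\}$$

lies in the dual ball. By Jensen's inequality and (2),

$$\max_{u\in U}u\cdot x\ \ge\ \frac\theta2\,\big\|(\mathbb E|\xi\cdot x_i|)_i\big\|_p\ \ge\ \frac{\theta\,m^{1/2-1/p}}{2\sqrt3}\|x\|_p\ \ge\ \frac{\|x\|_p}{4\sqrt{3m}}.$$

(For the ℓ₁ diameter, the factor √(d/log d) is due to Khot and Naor [11]. A similar product sample space is used in [10].)

In both cases γ = O((d/k)^κ) and |U| ≤ 2^{O(k)}d². Together with (5), this proves (a).

### The oracle lower bound

We hide a random direction, as in [3]. Put L = √(d/(8 ln(20T))). We may assume L ≥ 2. Let R = L², and let B(c,R) denote the Euclidean ball with center c and radius R. Set P = B(0,R). For c uniform on the sphere of radius L, set

$$Q_c=\operatorname{conv}\big(B(0,R)\cup B(c,R-1)\big)\cap B(c,R+1).$$

Then 0 ∈ B(c,R−1) ⊆ Q_c ⊆ B(c,R+1), so δ₂(P+c,Q_c) ≤ 1.

Let v be a unit vector with |c·v| ≤ ½. Then ‖Rv−c‖₂² ≤ R²+R+L² ≤ (R+1)², so Rv ∈ Q_c. Also c·v+R−1 < R, so Rv is the unique maximizer of v on Q_c. Hence optimization and nearest-point queries at positive multiples of v have the same answers for Q_c as for P. The nearest point to 0 is also the same.

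Fix the algorithm's coins and run it on (P,P). Let (α,c′) be its output. For each queried direction v, the spherical cap bound gives

$$\Pr[|c\cdot v|>\tfrac12]\le2e^{-d/(8L^2)}=\frac1{10T}.$$

Also c·c′ ≤ 0 with probability at least ½. So with probability at least 0.4, the algorithm has the same output on (P,Q_c) and ‖c−c′‖₂ ≥ L. In that event Lemma 4, with x = 0, gives

$$\delta_2(\alpha P+c',Q_c)\ge\delta_2(\alpha P+c',P+c)-1\ge L-1.$$

The optimum is at most 1, and 0.4 > 1/3. So the ratio is at least L−1. ∎

## 5. Proof of Theorem 3

By the Valiant–Vazirani theorem [15], NP = RP follows if a bounded-error polynomial-time algorithm decides satisfiability of formulas promised to have at most one satisfying assignment.

From such a formula we build P and Q so that h_Q−h_P is close to a linear function c·u. The vector c is zero if the formula is unsatisfiable. Otherwise it is a long encoding of the satisfying assignment. Any good matching reveals which case holds. The difficulty is to do this without knowing the assignment, and with few extra dimensions.

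### 5.1 From networks to polytopes

A *network* with s gates on the input u ∈ ℝ^n computes z = (Au+Wz)₊ ∈ ℝ^s and outputs linear forms in z. Here W is strictly lower triangular, all coefficients are rational, and t₊ = max{t,0}.

Linear combinations are free. An absolute value, or a maximum or minimum of two numbers, costs O(1) gates. Networks are positively homogeneous.

Hertrich and Loho [9] showed that networks can be expressed through differences of two linear programs. We use the following explicit form of that idea, combined with the shrinking step of Section 3.

**Lemma 5.** Given a network with s gates and output f(u) = b·z, one can construct in polynomial time full-dimensional polytopes P, Q ⊂ ℝ^{n+s} with the following properties. They have 2(n+s) inequalities each, with the same matrix. They contain 0. For all c ∈ ℝ^n,

$$\delta_p(P+(c,0),Q)\le1+\max_{\|u\|_{p'}\le1}|f(u)-c\cdot u|.$$

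*Proof.* Let Λ ≥ 1 be an integer bounding all |W_{ij}| and |b_j|, and put π⁰_j = (10Λ)^{s+1−j}. Both π = π⁰ and π = π⁰+b are positive and satisfy π_j > 2Σ_{i>j}|W_{ij}|π_i. Define

$$Y(\pi)=\{y\in\mathbb R^s:0\le y\le\pi+W^{\mathsf T}y\}.$$

Choose feasible coordinates in the order y_s,…,y₁. By induction, the upper bound on y_j always lies in (0,2π_j). So Y(π) is a full-dimensional polytope containing 0.

Let z be the vector of gate values at u. Then z ≥ 0 and Au ≤ z−Wz. For y ∈ Y(π) it follows that

$$y\cdot Au\le(y-W^{\mathsf T}y)\cdot z\le\pi\cdot z.$$

Both inequalities are tight if, going backwards, we set y_j = 0 when z_j = 0 and set y_j to its upper bound otherwise. So AᵀY(π) has support function π·z. Consequently P₀ = AᵀY(π⁰) and Q₀ = AᵀY(π⁰+b) satisfy h_{Q₀}−h_{P₀} = f.

Let P and Q be the sets

$$\{(A^{\mathsf T}y+\eta v,\ \eta y):y\in Y(\pi),\ v\in[-1,1]^n\}$$

for these two choices of π. They are the images of Y(π)×[−1,1]^n under one invertible linear map, which gives the stated presentations.

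Choose η > 0 with η(n+2‖π‖₁) ≤ ½ for both choices of π. Then P and Q are within distance ½ of P₀×{0} and Q₀×{0}, respectively. Now apply (1). ∎

### 5.2 A continuous list decoder

Let φ be a formula of length k with at most one satisfying assignment. Let q ≥ k be a power of two, and put Σ = 𝔽_q².

Encode an assignment w by the graph of the polynomial Σ_i w_i X^{i−1}. This graph is a q-element subset of Σ. Let Γ be the graph encoding the satisfying assignment, or Γ = ∅ if there is none.

We use the Guruswami–Sudan theorem [8] in the following weakened form. *Given S ⊆ 𝔽_q², one can list, in deterministic time q^{O(1)}, all polynomials of degree at most k whose graphs contain more than √(2k|S|) points of S.*

Run this algorithm, keep the polynomials that encode satisfying assignments, and output the union of their graphs. This procedure can be compiled in time q^{O(1)} into a Boolean circuit. Its input is the indicator vector of S, and its outputs C_e, for e ∈ Σ, satisfy:

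- C_e is identically 0 for e ∉ Γ;
- C_e = 1 for all e ∈ Γ whenever |S∩Γ| > √(2k|S|).

**Lemma 6.** Put K = 1+2√k(1+ln q). From φ one can construct, in time q^{O(1)}, a network μ ↦ y from ℝ^Σ to ℝ^Σ with the following property. For every positive μ with total mass M = Σ_e μ_e, the vector y is nonnegative and vanishes outside Γ. Moreover, at least one of the following holds:

$$\text{(i)}\ \ y_e\ge M\ \text{ for all }e\in\Gamma;\qquad\qquad\text{(ii)}\ \ \sum_{e\in\Gamma}\sqrt{\mu_e}\le K\sqrt M.$$

*Proof.* We describe the network for M = 1. The actual network uses the linear form M in place of the constant 1, and the general case follows by homogeneity.

Extend the circuit to [0,1]^Σ by reading AND, OR and NOT as min, max and t ↦ 1−t. Each C_e is then 1-Lipschitz in the maximum norm.

For each j ∈ [q], divide [1/(2j²), 1/j²] into q²+1 equal intervals. For each such interval [τ,τ′], compute

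$$\beta_e=\min\Big\{1,\frac{(\mu_e-\tau)_+}{\tau'-\tau}\Big\},\qquad\Delta=\max_e\min\{\beta_e,1-\beta_e\}.$$

Let y_e be the sum of (C_e(β)−Δ)₊ over all j and all intervals.

Each β is within distance Δ of a Boolean vector. So for e ∉ Γ we have C_e(β) ≤ Δ, and hence y_e = 0.

Suppose (i) fails, and fix j. One of the q²+1 intervals has no μ_e in its interior. For that interval Δ = 0, and β is the indicator of a set S with

$$\{e:\mu_e\ge1/j^2\}\subseteq S,\qquad|S|\le2j^2.$$

Since (i) fails, |S∩Γ| ≤ √(2k|S|) ≤ 2j√k. Thus at most 2j√k elements e ∈ Γ have √μ_e ≥ 1/j. All √μ_e are at most 1, so summing over these level sets gives

$$\sum_{e\in\Gamma}\sqrt{\mu_e}\le\frac{|\Gamma|}{q}+\sum_{j=2}^q\Big(\frac1{j-1}-\frac1j\Big)2j\sqrt k\le K.\qquad∎$$

### 5.3 Tensoring

Each gate costs one dimension in Lemma 5, and the decoder may have large polynomial size. We make this cost negligible by taking a tensor power of the code and decoding only along single fibers.

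Fix an integer r. Let q be the power of two in [k^r, 2k^r), and put n = q^{2r}. Index the coordinates of ℝ^n by Σ^r, and let c be the indicator vector of Γ^r.

**Lemma 7.** There is a constant B, independent of r, such that the following holds for all k that are sufficiently large in terms of r. From φ one can construct in polynomial time a network f with s gates such that n+s ≤ q^{2r+B} and

$$|f(u)-c\cdot u|\le q\|u\|_2\qquad\text{for all }u\in\mathbb R^n.$$

*Proof.* We describe the network for ‖u‖_∞ = 1. The actual network computes ‖u‖_∞ and uses it in place of the constant 1. Define

$$\psi(t)=\max\Big\{\frac1n,\ \max_{\theta\in\{1,1/2,1/4,\dots,1/n\}}2\big(2\theta|t|-\theta^2\big)\Big\}.$$

For |t| ≤ 1 we have t² ≤ ψ(t) ≤ 2t²+1/n. The upper bound follows from 2θ|t|−θ² = t²−(|t|−θ)². For the lower bound, either t² ≤ 1/n, or one of the values θ lies in [|t|/2, |t|] and the same identity applies.

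Consider the tree of words over Σ of length at most r. Give each leaf a ∈ Σ^r the mass μ_a = ψ(u_a). Give each internal node the sum of its children's masses. Every mass is at least 1/n. The root has mass at most 2‖u‖₂²+1 ≤ 3‖u‖₂².

At every internal node, apply Lemma 6 to the masses of its children. Let Y ∈ ℝ^Σ be n times the sum of all the resulting vectors. Then Y is nonnegative and vanishes outside Γ. For a = (a₁,…,a_r) put t_a = min_i Y_{a_i}, and define

$$f(u)=\sum_{a\in\Sigma^r}\max\{-t_a,\ \min\{u_a,t_a\}\}.$$

The terms with a ∉ Γ^r vanish. Every other term lies between 0 and u_a.

If (i) holds at some node, then Y_e ≥ 1 on Γ. Hence t_a ≥ 1 on Γ^r, and f(u) = c·u exactly.

Otherwise (ii) holds at every internal node. Applying it level by level gives

$$|f(u)-c\cdot u|\le\sum_{a\in\Gamma^r}|u_a|\le\sum_{a\in\Gamma^r}\sqrt{\mu_a}\le K^r\sqrt{\mu_{\rm root}}\le\sqrt3\,K^r\|u\|_2.$$

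Since k^r ≤ q, we have K^r = O_r(√q·log^r q). So √3·K^r ≤ q for large k.

There are fewer than n internal nodes. Each uses q^{O(1)} gates, with an absolute exponent. The rest of the network uses O(n log n + rn) gates. This gives the size bound. ∎

### 5.4 The reduction

We may assume ε < κ/2. Fix r ≥ (B+2)/(2ε). We first obtain a network f and a vector c satisfying

$$|f(u)-c\cdot u|\le q\|u\|_{p'}\qquad\text{for all }u.\tag{6}$$

If φ is unsatisfiable, c will be 0. If φ is satisfiable, we will have ‖c‖_p ≥ q^{rκ}/8 with probability at least 0.3.

*Case p ≥ 2.* Use Lemma 7 directly. Here ‖u‖₂ ≤ ‖u‖_{p′}, and ‖c‖_p = q^{r/p} in the satisfiable case.

*Case p < 2.* Let H be the n×n Sylvester–Hadamard matrix, and let D be a diagonal matrix of independent uniform signs. Put T = θHD, with θ rational between ½n^{−1/p} and n^{−1/p}. Replace f(u) by f(Tᵀu), and c by Tc. This needs no new gates. Inequality (6) holds because

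$$\|T^{\mathsf T}u\|_2=\theta\sqrt n\,\|u\|_2\le\|u\|_{p'}.$$

In the satisfiable case, consider X = ‖HDc‖₁/(n‖c‖₂). It lies in [0,1], and its mean is at least 1/√3 by (2). So X ≥ ¼ with probability at least 1/√3−¼ > 0.3. In that event,

$$\|Tc\|_p\ge n^{1/p-1}\|Tc\|_1\ge\|c\|_2/8=q^{r/2}/8.$$

In both cases, apply Lemma 5 to f. We obtain P and Q in dimension d ≤ q^{2r+B}, with δ_p(P+(c,0),Q) ≤ q+1. Suppose an algorithm returns (α,c′) with ratio

$$\lambda=d^{\kappa/2-\varepsilon}\le q^{r\kappa+B-2r\varepsilon}\le q^{r\kappa-2}.$$

Since 0 ∈ P, Lemma 4 and the triangle inequality give

$$\|c'-(c,0)\|_p\le\delta_p\big(\alpha P+c',\,P+(c,0)\big)\le(\lambda+1)(q+1)\le4q^{r\kappa-1}.$$

If φ is unsatisfiable, then ‖c′‖_p ≤ 4q^{rκ−1}. If φ is satisfiable and k is large, then ‖c′‖_p ≥ q^{rκ}/16 with probability at least 0.3.

Repetition distinguishes the two cases with bounded error in polynomial time. If the matching algorithm is randomized, first take a majority of this test over several runs on each instance. By [15], NP = RP. ∎

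## 6. What remains open

For explicit polytopes in the Euclidean norm, the best polynomial-time matching ratio lies between d^{1/4−ε} and O(√(d/log d)), assuming NP ≠ RP. We have proved the upper bound optimal only in the oracle model.

Theorem 1 distinguishes tiny distances from larger ones, so it does not determine the complexity of deciding whether a V-polytope equals an H-polytope. By comparison, deciding whether an H-polytope is contained in a V-polytope is coNP-complete [6].
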